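# Orthonormal needlet bases for Laguerre–Triebel–Lizorkin and Laguerre–Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerkyacharian, Petrushev, Picard and Xu characterized the Laguerre–Triebel–Lizorkin and Laguerre–Besov spaces, for $\alpha\in[0,\infty)^d$, by a redundant pair of needlet frames. We remove the redundancy. For every $\alpha\in(-1,\infty)^d$ and $\varepsilon>0$ we construct one orthonormal basis whose coefficient map is an isomorphism of each of these spaces onto the corresponding sequence space. Each basis function involves only Laguerre degrees in an interval $[n,(1+\varepsilon)n]$ and is localized at scale $n^{-1/2}$. We determine exactly which decay rates are possible, and show that $\varepsilon$ cannot be replaced by $o(1)$. The main tool is the quantitative form of Lin's theorem on almost commuting matrices.

## 1. Introduction

### 1.1. The spaces

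Let $\Omega=[0,\infty)^d$, $\alpha\in(-1,\infty)^d$ and $d\mu=\prod_i x_i^{2\alpha_i+1}dx$. The Laguerre functions
$$
\mathcal F_\nu(x)=\prod_{i=1}^d\Big(\frac{2\,\nu_i!}{\Gamma(\nu_i+\alpha_i+1)}\Big)^{1/2}e^{-x_i^2/2}L^{\alpha_i}_{\nu_i}(x_i^2),\qquad \nu\in\mathbb N_0^d,
$$
form an orthonormal basis of $L^2(\mu)$. Write $|\nu|=\sum\nu_i$, and put
$$V[a,b]=\operatorname{span}\{\mathcal F_\nu:a\le|\nu|\le b\},\qquad V_n=V[0,n].$$
For points, $|x|$ is the Euclidean norm. Put $Q(x,r)=\{y\in\Omega:\max_i|x_i-y_i|<r\}$.

The test functions $\mathcal S$ are the Laguerre series with rapidly decreasing coefficients. This is the description in [KPPX, Lemma 4.4], which we take as the definition. They are the restrictions of the Schwartz functions that are even in each variable [Pl]. The dual $\mathcal S'$ consists of the series with polynomially bounded coefficients.

Fix $\hat a\in C^\infty(\mathbb R)$, supported in $[1/4,4]$ and nowhere zero on $[1/3,3]$. Let $\Phi_0$ be the projection onto $V_0$, and let $\Phi_j\mathcal F_\nu=\hat a(|\nu|/4^{j-1})\mathcal F_\nu$ for $j\ge1$.

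Let $m$ be a doubling Borel measure on $\Omega$, so that $0<m(Q(x,2r))\le Cm(Q(x,r))<\infty$. Let $w=(w_j)_{j\ge0}$ be positive Borel functions such that, for some $b\ge 0$,
$$
w_j(x)\le Cw_k(y)(1+2^j|x-y|)^b\qquad(|j-k|\le1).\tag{1.1}
$$
For $0<p,q\le\infty$, with $p<\infty$ in the first case, set
$$
\|(u_j)\|_{\mathbf F}=\Big\|\Big(\sum_j|u_j|^q\Big)^{1/q}\Big\|_{L^p(m)},\qquad
\|(u_j)\|_{\mathbf B}=\Big(\sum_j\|u_j\|_{L^p(m)}^q\Big)^{1/q},
$$
with the usual change for $q=\infty$. The spaces $F_{pq}(m,w)$ and $B_{pq}(m,w)$ consist of the $f\in\mathcal S'$ for which the corresponding quasi-norm of $(w_j\Phi_jf)$ is finite.

Suppose that $\mathcal R_j$, $j\ge0$, are finite families of pairwise disjoint boxes, and let $\mathcal R=\bigsqcup_j\mathcal R_j$. For $h=(h_R)_{R\in\mathcal R}$ put
$$
\tilde h_j=\sum_{R\in\mathcal R_j}|h_R|\,\mu(R)^{-1/2}\mathbf 1_R .
$$
The sequence spaces $f_{pq}(m,w)$ and $b_{pq}(m,w)$ are defined by the corresponding quasi-norms of $(w_j\tilde h_j)$.

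The spaces $F^{s\rho}_{pq}$ and $B^{s\rho}_{pq}$ of [KPPX] are the case
$$
m=\mu,\qquad w_j(x)=2^{js}\prod_i(x_i+2^{-j})^{-(2\alpha_i+1)\rho/d}.
$$
In that case the sequence norms above are equivalent to those given by the formulas of [KPPX].

### 1.2. Previous results

The main theorems of Kerkyacharian, Petrushev, Picard and Xu [KPPX, Theorems 6.7 and 7.4] assume $\alpha_i\ge0$. They give dual frames of band-limited, rapidly decaying functions, called needlets. The analysis operator $S$ and the synthesis operator $T$ are bounded between $F^{s\rho}_{pq}$, $B^{s\rho}_{pq}$ and the sequence spaces, and $TS=I$. These frames are redundant: level $j$ has more than $(\sqrt6\,4^j)^d$ elements, all in $V_{4^j}$. Hence $T$ is not injective and $S$ is not onto.

Later work improved the decay and the generality.

- Ivanov, Petrushev and Xu [IPX] obtained sub-exponentially localized Laguerre frames.
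- Coulhon, Kerkyacharian and Petrushev [CKP], and Kerkyacharian and Petrushev [KP], constructed band-limited frames from heat kernel estimates.
- Bui and Duong [BD] gave atomic decompositions of weighted Laguerre spaces on the half-line, in the full parameter range. See also [BBD] and [Pl].

These results give frames or atoms, not bases. The orthonormal wavelets of Auscher and Hytönen [AH] exist on every space of homogeneous type, but they are not band-limited or adapted to the Laguerre operator. Orthonormal polynomial Schauder bases of optimal degree are known on a bounded interval, for Chebyshev and Jacobi weights [KPS], [PS].

To my knowledge, no band-limited localized orthonormal basis for the Laguerre spaces was known, even for $d=1$ and $\alpha\ge 0$.

### 1.3. New results

A *gauge* is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge\sqrt t$. A gauge is subadditive, and $\omega(at)\ge a\,\omega(t)$ for $0\le a\le1$. Consider the condition
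$$
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.\tag{I}
$$
It holds, for example, if $\omega(t)\asymp t/(\log t)^{1+\eta}$ at infinity with $\eta>0$. The requirement $\omega(t)\ge\sqrt t$ is a normalization, since adding $\sqrt t$ does not affect (I).

**Theorem 1.** *Let $d\ge1$, $\alpha\in(-1,\infty)^d$ and $0<\varepsilon\le1$, and let $\omega$ be a gauge satisfying* (I). *There are finite families $\mathcal R_j$ of pairwise disjoint boxes and an orthonormal basis $\{\psi_R\}_{R\in\mathcal R}$ of $L^2(\mu)$ with the following properties. In* (a)–(c), *$R\in\mathcal R_j$, $x_R$ is the centre of $R$, and the constants depend only on $d,\alpha,\varepsilon,\omega$.*

(a) *$R\subset[0,C2^j]^d$, and its side lengths lie in $[c2^{-j},2^{-j}]$. For large $j$, $\#\mathcal R_j\asymp4^{jd}$.*

(b) *$\psi_R\in V[n_R,(1+\varepsilon)n_R]$ for an integer $n_R\ge0$ with $n_R+1\asymp4^j$.*

(c) *$|\psi_R(x)|\le C\mu(R)^{-1/2}\exp\big(-c\,\omega(2^j|x-x_R|)\big)$ for all $x\in\Omega$.*

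(d) *For all $p,q,m,w$ as above, the map $Sf=(\langle f,\psi_R\rangle)_{R\in\mathcal R}$ is an isomorphism of $F_{pq}(m,w)$ onto $f_{pq}(m,w)$, and of $B_{pq}(m,w)$ onto $b_{pq}(m,w)$. Its inverse is $Th=\sum h_R\psi_R$, with convergence in $\mathcal S'$. In particular, the spaces do not depend on $\hat a$, and $\{\psi_R\}$ is an unconditional basis of each of them when $p,q<\infty$.*

Thus both $TS=I$ and $ST=I$ hold, on the whole scales $F^{s\rho}_{pq}$ and $B^{s\rho}_{pq}$. One consequence is that $B^{s\rho}_{pq}$ is isomorphic to $\big(\bigoplus_j\ell_p^{\#\mathcal R_j}\big)_{\ell_q}$.

Let $\deg\psi$ be the least $n$ with $\psi\in V_n$.

**Corollary 2.** *Enumerate the basis as $\psi_1,\psi_2,\dots$ by nondecreasing degree. It is then a Schauder basis of $C_0(\Omega)$ and of $L^p(\mu)$ for $1\le p<\infty$, and*
$$\deg\psi_l\le(1+\varepsilon)(d!\,l)^{1/d}.$$

By counting dimensions, every linearly independent sequence ordered by degree has $\deg\psi_l\ge(d!\,l)^{1/d}-d$.

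Parts (b) and (c) of Theorem 1 are sharp, even for systems that are neither orthogonal nor complete.

**Proposition 3.** *Let $\omega$ be any gauge. Suppose that for infinitely many $j$ there are unit vectors $g_j\in V_{K4^j}$ and points $\xi_j\in\Omega$ with*
$$|g_j(x)|\le C\mu(Q(\xi_j,2^{-j}))^{-1/2}e^{-c\,\omega(2^j|x-\xi_j|)},$$
*where $K,C,c>0$ are fixed. Then $\omega$ satisfies* (I). *Moreover, it is impossible that $g_j\in V[n_j,n_j+o(4^j)]$ for some integers $n_j\ge0$.*

Our basis is complex-valued and is not given by a closed formula. Its boxes come from the construction, not from Gaussian quadrature.

The key step is to find a spatially localized *orthogonal projection* between two nearby spectral projections. We do this in Section 2 for a general class of one-dimensional operators. Almost commuting matrices were connected with localized bases by Hastings and Loring [HL]. Passing from a projection to a basis by diagonalizing the compressed position operator is an idea of Kivelson [Ki] and Nenciu–Nenciu [NN].

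## 2. Local projections in one dimension

We use the following quantitative form of Lin's theorem.

**Theorem KS** (Kachkovskiy–Safarov [KS, Theorem 1.1]). *There is an absolute constant $C_0$ such that, for any Hermitian matrices $X,Y$ of the same size, there are commuting Hermitian matrices $X',Y'$ with*
$$\|X-X'\|+\|Y-Y'\|\le C_0\|[X,Y]\|^{1/2}.$$

No bound on $\|X\|$ or $\|Y\|$ is required.

In this section $\omega$ is a gauge satisfying (I). Let $D\ge0$ be self-adjoint on the complex $L^2$ space of a $\sigma$-finite Borel measure on $\mathbb R$. Assume:

- **(H1)** $D$ has compact resolvent, and $xf\in L^2$ for each eigenfunction $f$.
- **(H2)** $\mathbf 1_J\cos(tD)\mathbf 1_{J'}=0$ for intervals with $\operatorname{dist}(J,J')>|t|$.

Put $\Pi_\lambda=\mathbf 1_{[0,\lambda]}(D)$. Given $\delta>0$, let $\chi_k$ be multiplication by the indicator of $[k/\delta,(k+1)/\delta)$, and let $N=\sum_{k\in\mathbb Z}k\chi_k$. Call a bounded operator $U$ *$\delta$-local*, or simply *local*, with constants $C,c>0$ if
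$$
\|\chi_kU\chi_l\|\le Ce^{-c\,\omega(|k-l|)}\qquad(k,l\in\mathbb Z).
$$

**Theorem 4.**

(a) *For every $\lambda\ge0$ and $\delta>0$ there is an orthogonal projection $P$ with $\Pi_\lambda\le P\le\Pi_{\lambda+\delta}$ that is $\delta$-local, with constants depending only on $\omega$.*

(b) *Let $E$ be a $\delta$-local orthogonal projection with $E\le\Pi_\lambda$ for some $\lambda$. Then $\operatorname{Ran}E$ has an orthonormal basis whose elements $u$ satisfy*
$$\big\|e^{c\,\omega(|N-\zeta|)}u\big\|\le C,\qquad \zeta=\langle Nu,u\rangle.$$
*Here $C,c$ depend only on $\omega$ and the locality constants of $E$.*

### 2.1. Facts about local operators

Summing over block diagonals gives
$$\|U\|\le\sum_n\sup_k\|\chi_{k+n}U\chi_k\|.\tag{2.1}$$
Sums of local operators are local. So are products, by subadditivity of $\omega$. If $U$ is local, the blocks $(k-l)\chi_kU\chi_l$ define a local operator $[N,U]$. In each case the new constants depend only on $\omega$ and the old constants.

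We take commutators with $N$ only for operators of the form $U=\Pi_\lambda U\Pi_\lambda$. For these, $NU$ and the closure of $UN$ are bounded by (H1), so there are no domain issues.

Suppose $U$ is local and $\varphi=\sum\varphi_k\chi_k$ is real and bounded, with $|\varphi_k-\varphi_l|\le\theta\,\omega(|k-l|)$. Then (2.1) gives
$$
\|e^\varphi Ue^{-\varphi}-U\|\le C\sum_ne^{-c\,\omega(|n|)}\big(e^{\theta\omega(|n|)}-1\big).\tag{2.2}
$$
The right side tends to $0$ as $\theta\to0$. This applies to $\varphi=\min\{\theta\,\omega(|N-\zeta|),L\}$, uniformly in $\zeta\in\mathbb R$ and $L>0$.

**Lemma 5.** *If $U$ is self-adjoint and local, with spectrum within $1/4$ of $\{0,1\}$, then $P=\mathbf 1_{(1/2,\infty)}(U)$ is local. Its constants depend only on $\omega$ and those of $U$.*

*Proof.* This is the Combes–Thomas argument. On the circle $|z-1|=1/2$ we have $\|(z-U)^{-1}\|\le4$. Choose $\theta>0$ so that (2.2) is at most $1/8$, and take $\varphi=\min\{\theta\,\omega(|N-l|),L\}$. Then $\|e^\varphi(z-U)^{-1}e^{-\varphi}\|\le8$ on the circle. Integration gives $\|e^\varphi Pe^{-\varphi}\|\le4$. Letting $L\to\infty$ gives $\|\chi_kP\chi_l\|\le4e^{-\theta\omega(|k-l|)}$. ∎

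**Lemma 6.** *For every $\lambda\ge0$ there is $a_\lambda:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\lambda]$ and to $0$ on $[\lambda+\delta/3,\infty)$, such that $a_\lambda(D)$ is local with constants depending only on $\omega$.*

*Proof.* We first recall Ingham's construction [In]. Put $t_k=\omega^{-1}(k)$. Then
$$\sum_{t_k\ge1}t_k^{-1}\le\int_1^\infty\omega(t)t^{-2}dt<\infty.$$
Choose $k_0$ with $\sum_{k>k_0}e/t_k\le1/6$. Let $g$ be the convolution of the uniform probability densities on $[-e/t_k,e/t_k]$, $k>k_0$. It is even and supported in $[-1/6,1/6]$, and
$$\hat g(t)=\prod_{k>k_0}\frac{\sin(et/t_k)}{et/t_k}.$$
Each factor with $t_k\le|t|$ has modulus at most $1/e$. Hence $|\hat g(t)|\le Ce^{-\omega(|t|)}$.

Let $a_\lambda$ be the convolution of $\delta^{-1}g(\cdot/\delta)$ with the indicator of $[-\lambda-\delta/6,\lambda+\delta/6]$. It has the required values, and
$$
a_\lambda(D)=\frac1{2\pi}\int\hat a_\lambda(t)\cos(tD)\,dt,\qquad|\hat a_\lambda(t)|\le C|t|^{-1}e^{-\omega(\delta|t|)}.
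$$
For $|k-l|\ge2$, (H2) gives
$$\|\chi_ka_\lambda(D)\chi_l\|\le C\int_{|k-l|-1}^\infty e^{-\omega(t)}\frac{dt}t\le Ce^{-\omega(|k-l|)/2}.$$
The remaining blocks have norm at most $1$. ∎

### 2.2. Proof of Theorem 4(a)

All constants in this proof depend only on $\omega$. Put $\eta=1/100$, $\Pi=\Pi_{\lambda+\delta}$, $\mathcal K=\operatorname{Ran}\Pi$, and
$$
A=a_{\lambda+\delta/3}(D),\qquad B=a_{\lambda+2\delta/3}(D)-a_\lambda(D).
$$
Both operators are local, lie between $0$ and $I$, and vanish on $\mathcal K^\perp$. On $\operatorname{Ran}\Pi_\lambda$ we have $A=I$ and $B=0$. The symbol of $B$ equals $1$ wherever the symbol of $A$ is different from $0$ and $1$. Therefore
$$
\operatorname{Ran}(I-B^2)\subset\ker A\oplus\ker(I-A).\tag{2.3}
$$

*Step 1: a projection with a controlled commutator.* The space $\mathcal K$ is finite-dimensional. On it, $N_{\mathcal K}=\Pi N\Pi$ satisfies $\|[N_{\mathcal K},A]\|\le\|[N,A]\|\le C_1$. Choose $\tau>0$ with $C_0(\tau C_1)^{1/2}=\eta$, and apply Theorem KS to $\tau N_{\mathcal K}$ and $A|_{\mathcal K}$. We obtain commuting Hermitian operators $N',A'$ on $\mathcal K$ with
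$$\|N_{\mathcal K}-N'\|\le\eta/\tau,\qquad\|A|_{\mathcal K}-A'\|\le\eta.$$
Let $P_0=\mathbf 1_{[1/2,\infty)}(A')$, extended by $0$ on $\mathcal K^\perp$. Since $P_0$ commutes with $N'$,
$$\|\Pi[N,P_0]\Pi\|\le2\eta/\tau.\tag{2.4}$$

*Step 2: $P_0$ is close to $A$ outside the transition band.* Put $Y=P_0-A$. Then $\|Y\|\le1$, and $Y=0$ on $\mathcal K^\perp$. If $f\in\mathcal K$ and $Af=0$, then
$$\|Yf\|=\|P_0f\|\le2\|A'f\|\le2\eta\|f\|.$$
If $Af=f$, then $f\in\mathcal K$ and
$$\|Yf\|=\|(I-P_0)f\|\le2\|(I-A')f\|\le2\eta\|f\|.$$
By (2.3), $\|Y(I-B^2)\|\le4\eta$. The adjoint obeys the same bound, so
$$\|Y-B^2YB^2\|\le8\eta.\tag{2.5}$$

*Step 3: truncation in space.* Put $Z=BYB$. Then
$$[N,Z]=[N,B]YB+B[N,Y]B+BY[N,B].$$
Since $B=B\Pi=\Pi B$, (2.4) gives $\|[N,Z]\|\le C_2$.

For a positive integer $r$, let $Z_r$ be obtained from $Z$ by deleting the blocks with $|k-l|>r$. Let $\kappa_r(t)=\sum_{|n|>r}n^{-1}e^{-int}\in L^2(0,2\pi)$. Comparing blocks shows that
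$$
Z-Z_r=\frac1{2\pi}\int_0^{2\pi}\kappa_r(t)\,e^{itN}[N,Z]e^{-itN}dt
$$
as a weak integral. By Cauchy–Schwarz and Parseval, $\|Z-Z_r\|\le C_2(2/r)^{1/2}$. Fix $r$ so that this is at most $\eta$. The operator $Z_r$ is self-adjoint. It is local, because it has bandwidth $r$ and its blocks have norm at most $1$.

*Step 4: the projection.* The operator $U=A+BZ_rB$ is self-adjoint and local. By (2.5),
$$\|U-P_0\|\le\|B(Z_r-Z)B\|+\|B^2YB^2-Y\|\le9\eta<1/4.$$
By Lemma 5, $P=\mathbf 1_{(1/2,\infty)}(U)$ is local. Finally, $U=I$ on $\operatorname{Ran}\Pi_\lambda$ and $U=0$ on $\mathcal K^\perp$. Hence $\Pi_\lambda\le P\le\Pi$. ∎

### 2.3. Proof of Theorem 4(b)

Choose an orthonormal eigenbasis of $ENE$ on $\operatorname{Ran}E$. If $u$ is one of its elements, its eigenvalue is $\zeta=\langle Nu,u\rangle$, and
$$(N-\zeta)u=NEu-ENu=[N,E]u.$$
Take $\varphi=\min\{\theta\,\omega(|N-\zeta|),L\}$ with $\theta>0$ small. Applying (2.2) to $[N,E]$ gives a constant $K>0$, independent of $L$ and $\zeta$, such that
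$$\|(N-\zeta)e^\varphi u\|\le K\|e^\varphi u\|.$$
Split $e^\varphi u$ according to whether $|N-\zeta|\le2K$ or not. This gives
$$\|e^\varphi u\|\le e^{\theta\omega(2K)}+\tfrac12\|e^\varphi u\|.$$
Absorb the last term and let $L\to\infty$. ∎

## 3. Estimates for the Laguerre operator

The estimates in this section are of a standard type; compare [CKP]. We prove them in order to cover all $\alpha_i>-1$.

We have $\mu(Q(x,r))\asymp r^d\prod_i(x_i+r)^{2\alpha_i+1}$, so $\mu$ is doubling. Put $v_j(x)=\mu(Q(x,2^{-j}))$. Doubling, and a decomposition into dyadic cubes, give
$$
v_j(x)\le Cv_j(y)(1+2^j|x-y|)^C,\qquad\int\frac{d\mu(y)}{v_j(y)(1+2^j|x-y|)^{d+1}}\le C.\tag{3.1}
$$

Let $H=\sum_iH_i$, where $H_i=-\partial_i^2-(2\alpha_i+1)x_i^{-1}\partial_i+x_i^2$. We use the self-adjoint realizations defined by $H_i\mathcal F_\nu=(4\nu_i+2\alpha_i+2)\mathcal F_\nu$. Thus
$$H\mathcal F_\nu=(4|\nu|+\varkappa)\mathcal F_\nu,\qquad\varkappa=2\sum_i(\alpha_i+1)>0.$$
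For $u\in V_n$, integration by parts produces no boundary term, because $x_i^{2\alpha_i+1}\partial_iu=O(x_i^{2\alpha_i+2})$. In particular,
$$\langle Hu,u\rangle=\|\nabla u\|_2^2+\||x|u\|_2^2.\tag{3.2}$$

**Finite propagation speed.** We follow Davies' argument. Let $u=e^{-tH}f$ with $f\in V_n$. Let $\varphi$ be real, bounded and Lipschitz, with $|\nabla\varphi|\le\beta$. Integration by parts gives
$$\tfrac d{dt}\|e^\varphi u\|_2^2\le-2\|e^\varphi\nabla u\|_2^2+4\beta\|e^\varphi\nabla u\|_2\|e^\varphi u\|_2\le2\beta^2\|e^\varphi u\|_2^2.$$
Hence $\|e^\varphi e^{-tH}e^{-\varphi}\|\le e^{\beta^2t}$. For Borel sets $J,J'$ at distance $r$, take $\varphi=\beta\min\{\operatorname{dist}(\cdot,J'),r\}$ and $\beta=r/(2t)$. This gives the Davies–Gaffney estimate
$$\|\mathbf 1_Je^{-tH}\mathbf 1_{J'}\|\le e^{-r^2/(4t)}.$$
For a nonnegative self-adjoint operator, this estimate is equivalent to finite propagation speed [CS, Theorem 3.4]:
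$$
\mathbf 1_J\cos(t\sqrt H)\mathbf 1_{J'}=0\qquad\text{if }\operatorname{dist}(J,J')>|t|.\tag{3.3}
$$
In particular, each one-dimensional operator $\sqrt{H_i}$ satisfies (H1) and (H2).

**Lemma 7.** (a) *If $g\in V_{K4^j}$, then*
$$|g(x)|+2^{-j}|\nabla g(x)|\le C_K\,v_j(x)^{-1/2}\|g\|_2.$$

(b) *Let $\Theta$ range over a bounded set of even functions in $C_c^\infty(\mathbb R)$. For every $L>0$, the kernel $K_j$ of $\Theta(2^{-j}\sqrt H)$ satisfies, uniformly in $\Theta$ and $j\ge0$,*
$$|K_j(x,y)|+2^{-j}|\nabla_xK_j(x,y)|\le C_L\,v_j(y)^{-1}(1+2^j|x-y|)^{-L}.$$

*Proof.* Put $t=4^{-j}$, and let $G_t$ be the kernel of $e^{-tH}$. We first show that
$$
G_t(x,y)+2^{-j}|\nabla_xG_t(x,y)|\le Cv_j(x)^{-1}e^{-c4^j|x-y|^2}.\tag{3.4}
$$
Since $G_t$ is a product, it suffices to take $d=1$. Put $s=\sinh2t\asymp t$, $X=x/\sqrt s$ and $Y=y/\sqrt s$. The Hille–Hardy formula reads
$$
G_t(x,y)=s^{-1-\alpha}\,\mathcal E(XY)\,e^{-(X-Y)^2/2}\,e^{-(x^2+y^2)\tanh(t)/2},\qquad\mathcal E(z)=e^{-z}z^{-\alpha}I_\alpha(z).
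$$
For $\alpha>-1$, the series and the asymptotic expansion of the modified Bessel function give
$$\mathcal E(z)\asymp(1+z)^{-\alpha-1/2},\qquad\frac{\mathcal E'(z)}{\mathcal E(z)}=\frac{I_{\alpha+1}(z)}{I_\alpha(z)}-1=O\Big(\frac1{1+z}\Big).$$
The ratio $(1+XY)/(1+X)^2$ and its reciprocal are at most $C(1+|X-Y|)^2$. Hence
$$s^{-1-\alpha}\mathcal E(XY)\le Cv_j(x)^{-1}(1+|X-Y|)^C.$$
Also,
$$\sqrt s\,|\partial_x\log G_t|\le\frac{CY}{1+XY}+|X-Y|+Cx\tanh t.$$
The first term is at most $C(1+|X-Y|)$, as one sees by treating $Y\le2X$ and $Y>2X$ separately. The last term is absorbed by the last exponential in $G_t$. This proves (3.4).

Let $\Gamma_x$ denote either $G_t(x,\cdot)$ or $2^{-j}\partial_{x_i}G_t(x,\cdot)$. By (3.1) and (3.4),
$$
\|\mathbf 1_{\{|\cdot-x|\ge r\}}\Gamma_x\|_2\le Cv_j(x)^{-1/2}e^{-c4^jr^2}\qquad(r\ge0).\tag{3.5}
$$
Part (a) follows from the case $r=0$, because $g=e^{-tH}(e^{tH}g)$ and $\|e^{tH}g\|_2\le C_K\|g\|_2$.

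For (b), put $\Theta_1(u)=e^{2u^2}\Theta(u)$. The quantities to be estimated are $\langle\Theta_1(2^{-j}\sqrt H)G_t(y,\cdot),\Gamma_x\rangle$. Fourier inversion and (3.3) give
$$\|\mathbf 1_J\Theta_1(2^{-j}\sqrt H)\mathbf 1_{J'}\|\le C_L(1+2^j\operatorname{dist}(J,J'))^{-L}.$$
Split $G_t(y,\cdot)$ and $\Gamma_x$ into their parts inside and outside the balls of radius $|x-y|/3$ about $y$ and $x$. Use the last estimate for the two inner parts, and (3.5) for the other terms. This gives the bound
$$C_L(v_j(x)v_j(y))^{-1/2}(1+2^j|x-y|)^{-L}.$$
Since $L$ is arbitrary, (3.1) completes the proof. ∎

## 4. Proof of Theorem 1(a)–(c)

Fix a large even integer $M$, to be specified below, and put $\delta_j=2^j/M$.

**One coordinate.** Let $D=\sqrt{H_i}$. For $j\ge0$ and $0\le k\le M$ we choose $\delta_j$-local orthogonal projections with
$$\Pi_{k\delta_j}\le P_{j,k}\le\Pi_{(k+1)\delta_j}.\tag{4.1}$$
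Take $P_{j,0}=0$. For $j\ge1$, take $P_{j,M/2}=P_{j-1,M}$. Obtain all the others, including every $P_{j,M}$, from Theorem 4(a).

The choice of $P_{j,M/2}$ satisfies (4.1). It is $\delta_j$-local, because each interval of the $\delta_{j-1}$-grid is the union of two intervals of the $\delta_j$-grid. All locality constants depend only on $\omega$.

By (4.1), $P_{j,k}$ increases with $k$. So for $1\le k\le M$ the difference $E_{j,k}=P_{j,k}-P_{j,k-1}$ is a $\delta_j$-local orthogonal projection, and
$$E_{j,k}\le\Pi_{(k+1)\delta_j}-\Pi_{(k-1)\delta_j}.\tag{4.2}$$

Choose an orthonormal basis of its range by Theorem 4(b). Give each element $u$ the centre $\xi=\langle Nu,u\rangle/\delta_j$. By (3.2) and (4.2),
$$0\le\xi\le\|xu\|_2\le(M+1)\delta_j\le2^{j+1}.$$
Since $|N-\delta_jx|\le1$, we also have $\|e^{c\,\omega(2^j|x-\xi|)}u\|_2\le C$. From now on constants may depend on $M$.

**Tensor products.** A superscript will indicate the coordinate. Put $\mathbf P_j=\bigotimes_iP^{(i)}_{j,M}$ and $\mathbf P_{-1}=0$. These projections increase strongly to $I$, by (4.1). Because $P_{j,M/2}=P_{j-1,M}$,
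$$
\mathbf P_j-\mathbf P_{j-1}=\sum_k\ \bigotimes_{i=1}^dE^{(i)}_{j,k_i}.
$$
For $j=0$ the sum runs over all $k\in\{1,\dots,M\}^d$. For $j\ge1$ it runs over those with $\max_i k_i>M/2$.

The summands are mutually orthogonal. In each of them take the tensor products of the chosen one-dimensional bases, and call these the functions of *level $j$*. All levels together form an orthonormal basis of $L^2(\mu)$. By subadditivity of $\omega$, each $\psi$ of level $j$ has a centre $\xi\in[0,2^{j+1}]^d$ with
$$\|e^{c\,\omega(2^j|\cdot-\xi|)}\psi\|_2\le C.\tag{4.3}$$

By (4.1), the rank of $P^{(i)}_{j,M}$ lies between $4^{j-1}-O(1)$ and $(1+1/M)^24^{j-1}+O(1)$. Since $(1+1/M)^2<4$, level $j$ has $\asymp4^{jd}$ elements for large $j$.

**The spectrum.** Let $\psi$ have level $j$, and consider the $\nu$ with $\langle\psi,\mathcal F_\nu\rangle\ne0$. By (4.2), the vectors $\big((4\nu_i+2\alpha_i+2)^{1/2}\big)_{i=1}^d$ lie in one cube of side $2\delta_j$. Their lengths $(4|\nu|+\varkappa)^{1/2}$ therefore differ by at most $2\sqrt d\,\delta_j$. These lengths lie between $c_02^j$ and $\sqrt d\,2^{j+1}$, where $c_0=\min\{1/2,\sqrt\varkappa\}$.

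Let $n$ and $n'$ be the least and greatest values of $|\nu|$ that occur. Then $n+1\asymp4^j$. Choose $M$ so large that
$$\Big(1+\frac{2\sqrt d}{c_0M}\Big)^2\le1+\frac\varepsilon{1+\varkappa}.$$
It follows that
$$n'-n\le\frac{\varepsilon}{1+\varkappa}\Big(n+\frac\varkappa4\Big).$$
The right side is at most $\varepsilon n$ if $n\ge1$, and is less than $1$ if $n=0$. This proves (b).

**Pointwise decay.** Let $0<r\le1$ and $Q=Q(x,r2^{-j})$. By doubling, $\mu(Q)\ge cr^{2\gamma}v_j(x)$ for some fixed $\gamma>0$. Lemma 7(a) and (4.3) give
$$
|\psi(x)|\le\frac{\|\psi\mathbf 1_Q\|_2}{\mu(Q)^{1/2}}+Cr2^{-j}\sup_Q|\nabla\psi|\le Cv_j(x)^{-1/2}\big(r^{-\gamma}e^{-c\,\omega(2^j|x-\xi|)}+r\big).
$$
Choose $r$ so that the two terms in the bracket are equal. Then use (3.1), and absorb the polynomial factor by means of $\omega(t)\ge\sqrt t$. With a smaller $c$,
$$|\psi(x)|\le Cv_j(\xi)^{-1/2}e^{-c\,\omega(2^j|x-\xi|)}.\tag{4.4}$$

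**The boxes.** Apply Lemma 7(a) to $\sum\overline{\psi(x)}\psi$, where the sum is over level $j$. This gives
$$\sum|\psi(x)|^2\le C/v_j(x).$$
Let $Q$ be a half-open dyadic cube of side $2^{-j}$. By (4.3), every level $j$ function with centre in $Q$ has at least half of its squared norm in a fixed dilate of $Q$. Integrating the last inequality over that dilate shows that there are at most $C$ such functions.

If there are $l\ge1$ of them, cut $Q$ into $l$ congruent slabs and assign one slab to each function. These slabs form $\mathcal R_j$, and (a) holds. If $R$ is assigned to a function with centre $\xi$, then $|x_R-\xi|\le\sqrt d\,2^{-j}$ and $\mu(R)\asymp v_j(\xi)$. So (4.4) gives (c). ∎

## 5. Proof of Theorem 1(d)

### 5.1. Distributions

By (b), each $\mathcal F_\nu$ is a finite combination of functions $\psi_R$ whose levels satisfy $4^j\asymp|\nu|+1$. Conversely, each $\psi_R$ is a finite combination of such $\mathcal F_\nu$. In both directions there are $O(4^{jd})$ terms, with coefficients of modulus at most $1$.

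Hence $S$ maps $\mathcal S$ onto the sequences that decrease faster than every power of $2^{-j}$. It also maps $\mathcal S'$ bijectively onto the sequences with $|h_R|\le C2^{jL}$ for some $C,L$. The inverse is $T$, and the series defining $Th$ converges in $\mathcal S'$.

For $R\in\mathcal R_j$, part (a), doubling and (1.1) bound each of $w_j(x_R)$, $m(R)$ and $\mu(R)^{-1}$ below by $c2^{-jC}$. So every element of $f_{pq}(m,w)$ or $b_{pq}(m,w)$ has the polynomial growth just described. It remains to prove that $S$ and $T$ are bounded.

### 5.2. Maximal functions

We use Peetre's method [Pe]. Let $\|\cdot\|_{\mathbf A}$ denote either $\|\cdot\|_{\mathbf F}$ or $\|\cdot\|_{\mathbf B}$. Fix $0<r<\min\{p,q,1\}$ and put
$$\mathcal M_ru(x)=\sup_{Q\ni x}\Big(\frac1{m(Q)}\int_Q|u|^r\,dm\Big)^{1/r},$$
where $Q$ runs over the sets $Q(y,t)$. The Hardy–Littlewood and Fefferman–Stein inequalities for doubling measures [GLY] give
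$$\|(\mathcal M_ru_j)\|_{\mathbf A}\le C\|(u_j)\|_{\mathbf A}.\tag{5.1}$$

Choose $\sigma>0$ such that $m(Q(y,Kt))\le CK^{\sigma r}m(Q(y,t))$ for all $K\ge1$. Enlarging a cube about $y$ until it contains $x$ shows that, for $0<\eta\le1$,
$$\inf_{Q(y,\eta2^{-j})}|u|\le C_\eta(1+2^j|x-y|)^\sigma\mathcal M_ru(x).\tag{5.2}$$

Define
$$\mathcal P_ju(x)=\sup_{y\in\Omega}\frac{w_j(y)|u(y)|}{(1+2^j|x-y|)^\sigma}.$$
Then $\mathcal P_ju(y)\le(1+2^j|x-y|)^\sigma\mathcal P_ju(x)$. Consequently, a pointwise bound $w_j|u|\le C\mathcal P_jv$ implies $\mathcal P_ju\le C\mathcal P_jv$. Also, $\mathcal P_ju\asymp\mathcal P_ku$ when $|j-k|$ is bounded.

Let $K$ be an integral operator with respect to $\mu$ such that
$$|K(x,y)|\le Cv_j(y)^{-1}(1+2^j|x-y|)^{-\sigma-b-d-1}.$$
By (1.1) and (3.1),
$$\mathcal P_j(Ku)\le C\,\mathcal P_ju.\tag{5.3}$$
We apply this to four families of operators.

1. The operators $\Phi_j$. For $j\ge1$ they equal $\Theta_j(2^{-j}\sqrt H)$ with $\Theta_j(u)=\hat a(u^2-\varkappa4^{-j})$. The projection $\Phi_0$ is also a smooth, even, compactly supported function of $\sqrt H$. So Lemma 7(b) applies.
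2. The operators $\Psi_j$, defined in the same way from $\hat b(t)=\overline{\hat a(t)}\big/\sum_{l\in\mathbb Z}|\hat a(4^lt)|^2$ for $t>0$, with $\Psi_0=\Phi_0$. They satisfy $\sum_j\Psi_j\Phi_j=I$.
3. The operators $2^{-j}\partial_i\Lambda_j$. Here $\Lambda_j=\Theta(2^{-j}\sqrt H)$, and $\Theta\in C_c^\infty$ is real, even and equal to $1$ for $u^2\le4+\varkappa$. Thus $\Lambda_j=I$ on $V_{4^j}$.
4. The operators $\Delta_ju=\sum_{R\in\mathcal R_j}\langle u,\psi_R\rangle\mu(R)^{-1/2}\mathbf 1_R$. Their kernel bound follows from (c) and (3.1).

**Lemma 8.** *If $u\in V_{4^j}$, or if $u=\tilde h_j$ for a sequence $h$, then $\mathcal P_ju\le C\mathcal M_r(w_ju)$.*

*Proof.* The function $w_j\tilde h_j$ is comparable to a constant on each $R\in\mathcal R_j$, and $R$ contains $Q(x_R,c2^{-j})$. So this case follows from (5.2).

Let $u\in V_{4^j}$. Since $u=\Lambda_ju$, (5.3) gives $\mathcal P_j(2^{-j}\partial_iu)\le C\mathcal P_ju$. For $z\in Q(y,\eta2^{-j})$, the mean value inequality yields
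$$w_j(y)|u(y)|\le Cw_j(z)|u(z)|+C\eta\,\mathcal P_ju(y),$$
with $C$ independent of $\eta\le1$. Take the infimum over $z$ and use (5.2). Then divide by $(1+2^j|x-y|)^\sigma$ and take the supremum over $y$:
$$\mathcal P_ju(x)\le C_\eta\mathcal M_r(w_ju)(x)+C\eta\,\mathcal P_ju(x).$$
The left side is finite, because $u$ has Gaussian decay and $w_j$ has polynomial growth. Choose $\eta$ small and absorb the last term. ∎

### 5.3. Boundedness of $S$ and $T$

By (b), there is $j_0$ such that $\Phi_j$, $\Psi_j$ and their adjoints annihilate the functions of level $k$ whenever $|j-k|>j_0$.

*Analysis.* Let $h=Sf$. Then
$$\tilde h_k=\Big|\sum_{|j-k|\le j_0}\Delta_k\Psi_j\Phi_jf\Big|.$$
Since $\Phi_jf\in V_{4^j}$, (5.3) and Lemma 8 give
$$w_k\tilde h_k\le C\sum_{|j-k|\le j_0}\mathcal P_j(\Phi_jf)\le C\sum_{|j-k|\le j_0}\mathcal M_r(w_j\Phi_jf).$$
By (5.1), $\|(w_k\tilde h_k)\|_{\mathbf A}\le C\|(w_j\Phi_jf)\|_{\mathbf A}$.

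*Synthesis.* Let $f=Th$ and $f_k=\sum_{R\in\mathcal R_k}h_R\psi_R$. By (c) and (1.1),
$$
w_k(x)|f_k(x)|\le C\sum_{R\in\mathcal R_k}\frac{w_k(x_R)\tilde h_k(x_R)}{(1+2^k|x-x_R|)^{\sigma+d+1}}\le C\,\mathcal P_k\tilde h_k(x).
$$
The last step uses that the points $x_R$ are $c2^{-k}$-separated. Since $\Phi_jf=\sum_{|k-j|\le j_0}\Phi_jf_k$, (5.3) and Lemma 8 give
$$w_j|\Phi_jf|\le C\sum_{|k-j|\le j_0}\mathcal P_kf_k\le C\sum_{|k-j|\le j_0}\mathcal M_r(w_k\tilde h_k).$$
By (5.1), $\|(w_j\Phi_jf)\|_{\mathbf A}\le C\|(w_k\tilde h_k)\|_{\mathbf A}$.

So $S$ and $T$ are mutually inverse isomorphisms. The basis was constructed without reference to $\hat a$, so the spaces do not depend on $\hat a$. For $p,q<\infty$, dominated convergence shows that the unit vectors form an unconditional basis of the sequence spaces. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

**The degree bound.** Let $n=\deg\psi_l\ge1$ and $k=\lceil n/(1+\varepsilon)\rceil-1$. A basis function that is not orthogonal to $V_k$ has $n_R\le k$, so its degree is less than $n$. Hence
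$$V_k\subset\operatorname{span}\{\psi_1,\dots,\psi_{l-1}\}.\tag{6.1}$$
Thus $l>\binom{k+d}d\ge(k+1)^d/d!$, which gives the bound.

**Partial sums.** By (a), (c) and (3.1),
$$\sup_x\int\sum_{R\in\mathcal R_j}|\psi_R(x)\psi_R(y)|\,d\mu(y)\le C.$$
So the orthogonal projection onto the span of any part of one level is bounded on $L^p(\mu)$, uniformly in the part, the level and $1\le p\le\infty$. The operators $\Lambda_j$ of Section 5.2 are also uniformly bounded on these spaces, by Lemma 7(b) and the symmetry of their kernels. Their ranges lie in $V_{K4^j}$ for a fixed $K$.

Let $U_l$ be the $l$th partial sum operator. For large $l$, let $j$ be maximal with $K4^j\le k$. By (6.1),
$$U_l=\Lambda_j+U_l'(I-\Lambda_j),$$
where $U_l'$ is obtained from $U_l$ by omitting the basis functions that lie in $V_{4^j}$. The remaining functions have degrees between $4^j$ and $C4^j$, so they belong to a bounded number of levels. Hence the $U_l$ are uniformly bounded.

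**Density.** It remains to see that $\bigcup V_n$ is dense in $C_0(\Omega)$ and in $L^p(\mu)$ for $p<\infty$. An annihilating functional is given by a measure on $\Omega$. Multiply it by $e^{-|x|^2/2}$ and symmetrize it in each variable. The resulting measure has an entire Fourier transform and all of its moments vanish, so it is zero. ∎

## 7. Proof of Proposition 3

We use two classical facts.

- For a polynomial $P$ of degree at most $n$, $n\ge1$, Freud's Markov–Bernstein inequality (see [Lu]) gives
$$\|(Pe^{-x^2/2})'\|_{L^\infty(\mathbb R)}\le C\sqrt n\,\|Pe^{-x^2/2}\|_{L^\infty(\mathbb R)}.$$
- A nonzero entire function $u$ of exponential type that is bounded on $\mathbb R$ satisfies $\int\log|u(t)|\,(1+t^2)^{-1}dt>-\infty$ [Ko, Chapter III].

**A scaling limit.** Pass to a subsequence along which each coordinate of $2^j\xi_j$ is either bounded or tends to infinity. Let $\mathcal I$ be the set of coordinates of the first kind. After changing $C$, we may assume $\xi_{j,i}=0$ for $i\in\mathcal I$.

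By the decay assumption and (3.1), there is a fixed $L$ such that $g_j$ has at least half of its squared norm in $Q(\xi_j,L2^{-j})$. By (3.2), it follows that $|\xi_j|\le C2^j$.

Regard $g_j$ as a polynomial times a Gaussian on $\mathbb R^d$, even in each variable. Put
$$u_j(y)=v_j(\xi_j)^{1/2}g_j(\xi_j+2^{-j}y).$$
Then $\|u_j\|_\infty\le C$ and $\sup_{[-L,L]^d}|u_j|\ge c$. On each compact set, $|u_j(y)|\le Ce^{-c\,\omega(|y|)}$ for large $j$. Freud's inequality gives $\|\partial^\beta u_j\|_\infty\le C^{|\beta|+1}$ for $|\beta|\le4^j$.

So a subsequence converges in $C^\infty_{\rm loc}$ to a function $u\ne0$ with
$$\|\partial^\beta u\|_\infty\le C^{|\beta|+1}\quad\text{for all }\beta,\qquad|u(y)|\le Ce^{-c\,\omega(|y|)}.\tag{7.1}$$

**Necessity of (I).** Restrict $u$ to a line parallel to an axis on which it is not identically zero. By (7.1), the restriction extends to an entire function of exponential type that is bounded on $\mathbb R$. The second classical fact and the decay in (7.1) give (I).

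**The width of the band.** Suppose that $g_j\in V[n_j,n_j+o(4^j)]$, and put $\lambda_j=4n_j+\varkappa$. Then
$$\|4^{-j}(H-\lambda_j)g_j\|_2\to0.$$
Along a further subsequence, $4^{-j}(\lambda_j-|\xi_j|^2)$ tends to a real number $\vartheta$. In the variable $y$, the measure $\mu/v_j(\xi_j)$ is comparable to Lebesgue measure on each compact subset of $\{y_i>0,\ i\in\mathcal I\}$, uniformly for large $j$. Passing to the limit on this set gives
$$-\Delta u-\sum_{i\in\mathcal I}\frac{2\alpha_i+1}{y_i}\,\partial_iu=\vartheta u.$$

By (7.1) and interpolation of derivatives, $u$ is a Schwartz function. It is even in $y_i$ for $i\in\mathcal I$. Apply the Hankel transform of order $\alpha_i$ in these variables and the Fourier transform in the others. The transform $\hat u$ satisfies $(|k|^2-\vartheta)\hat u(k)=0$, so it vanishes almost everywhere. These transforms are unitary, so $u=0$. This is a contradiction. ∎
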